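\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
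\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Linear exponential equations on semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zilber's exponential-algebraic closedness conjecture for products $L\times W$, with $L$ linear, on every semiabelian variety of toric rank one. The solutions are Zariski dense in $W$. In arbitrary toric rank we obtain the same conclusion under an explicit condition on $L$, which holds for almost every subspace of each positive dimension. This recovers Gallinaro's theorems for tori and for abelian varieties. In contrast to the case of tori, the freeness assumption on $W$ cannot be dropped in general. The proofs combine an induction over boundary strata with a length--area estimate for flows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

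\section*{Introduction}

\noindent Zilber's exponential-algebraic closedness conjecture predicts which systems of polynomial and exponential equations have complex solutions \cite{Zil05,BK18,AKM23}. The case where the arguments of the exponential satisfy only linear equations is known for tori and for abelian varieties. This paper treats extensions of the one by the other.

\subsection{Results}
Fix a complex semiabelian variety
\[ 1\to T\to G\to A\to 0 \]
with Lie algebra $\fg$ and toric rank $r=\dim T$. Let $L\subseteq\fg$ be a complex linear subspace and $W\subseteq G$ a subvariety. Freeness and rotundity are recalled in Section~\ref{sec:setup}. For the product $L\times W$ the conjecture reads:
\begin{equation}\tag{EC}\label{EC}
\text{if $L$ and $W$ are free and $L\times W$ is rotund, then $\exp(L)\cap W\neq\emptyset$.}
\end{equation}
We prove \eqref{EC} in full when $r\leq 1$. The abelian variety, the extension class and the dimensions of $L$ and $W$ are arbitrary. The table lists our results. In each row $L\times W$ is rotund.

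\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Toric rank & $L$ & $W$ & $\exp(L)\cap W$ & Result\\ \hline\hline
$\leq 1$ & Free & Free & Zariski dense in $W$ & Theorem~\ref{thm:rankone}\\ \hline
Any & Admissible & Any & Zariski dense in $W$ & Theorem~\ref{thm:general}\\ \hline
Any & Almost every $L\neq0$ & Any & Zariski dense in $W$ & Corollary~\ref{cor:admissible}\\ \hline
$\leq 2$ & Any & Any & Reduces to $\exp(L)$ closed & Theorem~\ref{thm:closure}\\ \hline
$2$ & Free & Not free & Can be empty & Example~\ref{ex:nonfree}\\ \hline
\end{tabular}

\smallskip
\textsc{Table 1.} Overview of the results
\end{center}

We do not prove \eqref{EC} for all $G$. When $r\geq2$ and $L$ is not admissible in the sense of Definition~\ref{def:admissible}, the problem remains open. See Remark~\ref{rmk:remaining} for what this case contains.

\subsection{Background}
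The closest earlier results are the following.
\begin{itemize}
\item For tori, Zilber \cite{Zil02} treats real subspaces $L$ under Diophantine conjectures. Gallinaro \cite{Gal23} proves \eqref{EC} unconditionally, using amoebas and tropical geometry.
\item For abelian varieties, Gallinaro \cite{Gal24} proves \eqref{EC} by a homological argument which relies on compactness.
\item When $L$ is a line the problem is one of value distribution for entire curves. See \cite{Ax72b} for abelian varieties and \cite{NWY02} for semiabelian varieties.
\item In \cite{BM17,AKM23} the conjecture is proved for subvarieties of $\fg\times G$ which dominate $\fg$, on tori, abelian varieties and their products. For $L\times W$ this is the case $L=\fg$.
\end{itemize}
To our knowledge \eqref{EC} was open for toric rank one, even for $G=\Gm\times A$.

We borrow several ideas. Deducing transversality from Ax's theorem, and then replacing a subgroup by its closure, is standard \cite{Zil02,Kir19,Gal23,Gal24}. For tori, solutions are lifted from the boundary in \cite{Kaz97,Gal23}. Our estimates for flows are length--area arguments in the tradition of Gross's star theorem \cite{Nev70} and the Nash-Williams criterion \cite{NW59}.

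\subsection{Highlights}
The proofs have three ingredients.

\subsubsection{Recurrent strata (Section~\ref{sec:boundary})}
After cutting, the invariant forms vanishing on $L$ define a logarithmic volume form $\Omega$ on an open part of $W$. Each intersection of poles of $\Omega$ determines a cone of cocharacters of $T$. If one of these cones meets the real projection of $L$, solutions lift from a quotient of smaller toric rank. Otherwise $\Omega$ decays exponentially along $\exp(L)$.

\subsubsection{Complexification (Section~\ref{sec:flows})}
Let $H$ be the closure of $\exp(L)$ and let $L^+$ be the complex span of its Lie algebra. We move points of $\exp(L^+)\cap W$ into $H$ along a flow. A single trajectory may escape in finite time, but we show that almost none do. This replaces the homological argument used for abelian varieties, and it does not need compactness.

\subsubsection{Closed subgroups (Section~\ref{sec:rankone})}
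A semiabelian variety can contain a proper closed complex subgroup which is Zariski dense and has an algebraic complement. Tori and abelian varieties cannot. For such subgroups the freeness of $W$ is essential. In toric rank one we use it to show that $\Omega$ has a pole.

\subsection{Applications}
Let $\wp_1,\ldots,\wp_g$ be Weierstrass functions and $\ell_0,\ldots,\ell_g$ affine linear functions on $\C^d$. Theorem~\ref{thm:rankone} solves every free and rotund system of polynomial equations in
\[ e^{\ell_0(z)},\quad \wp_j(\ell_j(z)),\quad \wp_j'(\ell_j(z)) \qquad (1\leq j\leq g). \]
No Diophantine condition is placed on the periods or on the coefficients. Theorem~\ref{thm:general} allows any number of exponentials, for almost every choice of the linear functions.

\subsection*{Conventions and notation}
We work over $\C$. Subvarieties are irreducible and locally closed. Topological terms refer to the Euclidean topology unless marked Zariski. The letters $c,C$ denote positive constants which may change from line to line. The main symbols are as follows.

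\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}\hline
Notation & Meaning\\ \hline\hline
$\Lambda$, $K$ & the period lattice and the maximal compact subgroup of $G$\\ \hline
$N$ & the cocharacter lattice of $T$\\ \hline
$q\colon\fg\to Q$ & the quotient by $L$, with $m=\dim Q$\\ \hline
$\Omega$ & the invariant $m$-form given by a volume form on $Q$\\ \hline
$H$, $\fh$ & the closure of $\exp(L)$ and its real Lie algebra\\ \hline
$L^-$, $L^+$ & the subspaces $\fh\cap i\fh$ and $\fh+i\fh$\\ \hline
$\widehat H$ & the smallest closed complex subgroup containing $\exp(L)$\\ \hline
$f\colon G\to Q/\Gamma$ & the quotient by $H$\\ \hline
\end{tabular}
\end{center}

\section{Transversals}\label{sec:setup}

\subsection{Semiabelian varieties}
Write $G=\fg/\Lambda$, with multiplicative group law. The Lie algebra of $T$ is $\ft=N_\C$, with periods $2\pi iN$. We have $\fg=\Lambda_\R\oplus N_\R$, and $K=\exp(\Lambda_\R)$ is the maximal compact subgroup. Projection to the second summand induces a proper homomorphism
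\[ \Log\colon G\to N_\R \]
with kernel $K$. We write $\Log L$ for the real subspace $\Log(\exp L)\subseteq N_\R$.

The group $G$ has countably many algebraic subgroups. By Chow's theorem, a closed complex subgroup is algebraic if it is compact or if it contains $T$.

\subsection{Subspaces and their closures}
Let $q\colon\fg\to Q=\fg/L$ be the projection and put $m=\dim Q$. We view the annihilator $L^\perp$ as a space of invariant $1$-forms on $G$, and let $\Omega$ be the wedge product of a basis.

Let $H$ be the closure of $\exp(L)$ and $\Gamma$ the closure of $q(\Lambda)$. There is a homomorphism
\[ f\colon G\to G/H=Q/\Gamma. \]
The identity component of $\Gamma$ is $\Gamma^\circ=q(\fh)$, and $\Gamma/\Gamma^\circ$ is discrete in $Q/\Gamma^\circ$. Since $\Log H=\Log L$, the map $\Log$ induces a homomorphism $G/H\to N_\R/\Log L$ with compact kernel $f(K)$. Define complex subspaces
\[ L\subseteq L^-=\fh\cap i\fh\subseteq L^+=\fh+i\fh. \]
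The closure of $\exp(L^-)$ is again $H$. Finally let $\widehat H$ be the smallest closed complex subgroup containing $\exp(L)$. It is connected and contains $\exp(L^+)$.

\begin{example}\label{ex:closures}
Let $E=\C/(\Z+2\pi i\Z)$, so that $x\mapsto[\log x]$ is a holomorphic homomorphism $\Gm\to E$. Take $G=\Gm\times E\times E$ and $L=\C\cdot(1,1,\sqrt2)$. Then
\[ H=\{(x,[\log x],[\log y]) : |y|=|x|^{\sqrt2}\},\qquad \widehat H=\exp(L^+)=\{(x,[\log x],e) : e\in E\}. \]
The groups $\exp(L)$, $H$, $\widehat H$ and their Zariski closure $G$ are all different.
\end{example}

\subsection{Rotundity and transversality}
For a connected algebraic subgroup $B\subseteq G$ we write $\fb$ for its Lie algebra and $\pi_B\colon G\to G/B$ for the quotient.

\begin{definition}
The subspace $L$ is \textbf{free} if $\exp(L)$ is Zariski dense in $G$. A subvariety $W$ is \textbf{free} if it lies in no coset of a proper algebraic subgroup. The product $L\times W$ is \textbf{rotund} if for every $B$ we have
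\[ \dim\pi_B(W)\geq\dim\fg/(L+\fb)=\dim(L^\perp\cap\fb^\perp). \]
\end{definition}

These conditions are unchanged by translating $W$. Our results therefore apply to every coset of $\exp(L)$.

\begin{definition}
A smooth subvariety $U\subseteq G$ is \textbf{transverse} to $L$ if $T_uU+L=\fg$ for all $u\in U$. It is a \textbf{transversal} for $L$ if moreover $\dim U=m$.
\end{definition}

On a transversal $\Omega$ vanishes nowhere, and $q\colon\exp^{-1}(U)\to Q$ is a local biholomorphism. Hence every constant vector field on $Q$ lifts to a vector field on $U$.

\begin{lemma}\label{lem:closure}
If $U$ is transverse to $L$ and meets $H$, then it meets $\exp(L)$.
\end{lemma}

\begin{proof}
The set $U\cdot\exp(L)$ is open and meets $H$. It therefore meets the dense subgroup $\exp(L)$.
\end{proof}

We use Ax's theorem in the following form \cite[Theorem~1]{Ax72a}, see also \cite{Kir09}. Let $Y$ be the image under $\exp$ of a connected complex submanifold of a translate of $L$. Let $V$ be its Zariski closure, and $B$ the smallest algebraic subgroup with a coset containing $V$. Then
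\begin{equation}\label{eq:ax}
\dim Y\leq\dim V-\dim q(\fb).
\end{equation}

\begin{lemma}\label{lem:rotund}
The product $L\times W$ is rotund if and only if a dense Zariski open subset of $W$ is transverse to $L$.
\end{lemma}

\begin{proof}
Transversality at a general point gives rotundity by projecting to $\fg/\fb$. Conversely suppose that $L\times W$ is rotund. We may assume $W$ closed. Let $\rho$ be the generic rank of $q$ on the tangent spaces of $W$. Choose a smooth point $w$ near which this rank is constant, and such that for every $B$ the fibre of $\pi_B|_W$ through $w$ has the generic dimension.

Near $w$, the fibre of $q\circ\exp^{-1}$ through $w$ is a manifold $Y\subseteq W$ of dimension $\dim W-\rho$. With $V$ and $B$ as above we have $V\subseteq W\cap wB$. So \eqref{eq:ax} gives
\[ \dim W-\rho\leq\dim W-\dim\pi_B(W)-\dim q(\fb). \]
Rotundity says that $\dim\pi_B(W)+\dim q(\fb)\geq m$. Hence $\rho=m$.
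\end{proof}

\begin{lemma}\label{lem:cut}
Let $U$ be transverse to $L$. Every point of $U$ lies on a transversal contained in $U$. If $U$ is free and $L\neq\fg$, then $U$ contains a free transversal.
\end{lemma}

\begin{proof}
Embed $U$ in projective space. Given $u\in U$, choose an $m$-dimensional linear section through $u$ whose tangent space at $u$ is complementary to $L$. A Zariski neighbourhood of $u$ in this section is a transversal.

If $m\geq1$, a general $m$-dimensional linear section is irreducible, is generically transverse to $L$, and passes through two general points of $U$. If $U$ is free and $B\neq G$, then $\pi_B$ is therefore nonconstant on a general section. A very general section works for all $B$ at once.
\end{proof}

\section{Boundary strata}\label{sec:boundary}

\noindent\textbf{Standing assumptions:} $G$ and $L$ arbitrary, $U$ a transversal for $L$.

\subsection{Local charts}
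Fix a smooth projective compactification $\overline U$ whose boundary $D$ is a simple normal crossings divisor. The map $U\to A$ extends to $\overline U$, and the $T$-torsor $G\to A$ is Zariski locally trivial. So near a point where $D=\{t_1\cdots t_k=0\}$, the inclusion $U\to G$ takes the form
\begin{equation}\label{eq:chart}
t\mapsto\exp\Big(\psi(t)+\sum_{i=1}^k n_i\log t_i\Big).
\end{equation}
Here $\psi$ is a holomorphic map to $\fg$, which we may take to be defined near the closed unit polydisc. The cocharacter $n_i\in N$ depends only on the component $D_i=\{t_i=0\}$.

In particular invariant forms have logarithmic poles along $D$. As $\Omega$ has no zeros on $U$, we can write
\[ \Omega=(\text{unit})\cdot t_1^{a_1}\cdots t_k^{a_k}\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_k}{t_k}\wedge dt_{k+1}\wedge\cdots\wedge dt_m,\qquad a_i\geq0. \]

\begin{definition}
The component $D_i$ is \textbf{polar} if $a_i=0$. Let $D_1,\ldots,D_k$ be polar, with $k\geq1$. A connected component of the locus lying on exactly these components of $D$ is a \textbf{recurrent stratum} if
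\[ c_1n_1+\cdots+c_kn_k\in\Log L\qquad\text{for some real } c_1,\ldots,c_k>0. \]
\end{definition}

\subsection{Lifting from a recurrent stratum}
The $n_i$ span a cone, which defines a partial compactification of $G$ as a bundle of toric varieties over $A$. The stratum maps to the bundle of closed orbits, which is a quotient of $G$. The next result lifts solutions from this quotient.

\begin{proposition}\label{prop:lift}
Suppose that $\overline U$ has a recurrent stratum. Then there are a nontrivial subtorus $T'\subseteq T$ and a transversal $U'\subseteq G/T'$ for the image $L'$ of $L$, with the following property: if $U'$ meets $\exp(L')$ then $U$ meets $\exp(L)$.
\end{proposition}

\begin{proof}
Let $S$ be the stratum and $T'$ the subtorus generated by $n_1,\ldots,n_k$. Take a chart \eqref{eq:chart} centred at $p\in S$, and write $t''=(t_{k+1},\ldots,t_m)$. As all $a_i$ vanish, the vectors
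\begin{equation}\label{eq:basis}
q(n_1),\ldots,q(n_k),\quad q(\partial_{k+1}\psi(0)),\ldots,q(\partial_m\psi(0))
\end{equation}
form a basis of $Q$. Hence $T'$ has dimension $k$ and $L'$ has codimension $m-k$. The map $U\to G/T'$ extends across $S$, where it is induced by $\psi(0,t'')$. By \eqref{eq:basis} this is an immersion of $S$ transverse to $L'$. Its image therefore contains a transversal $U'$.

Suppose that $U'$ meets $\exp(L')$, and choose $p$ over a point of the intersection. Then $\psi(0)\in L+\ft'+\Lambda$. Define
\[ F_\infty(u,t'')=q\psi(0,t'')+\sum_i u_iq(n_i),\qquad u\in\C^k. \]
There is $u^0$ with $F_\infty(u^0,0)\in\Gamma$. By \eqref{eq:basis}, $F_\infty$ is a local biholomorphism at $(u^0,0)$.

Put $\xi=\sum c_in_i\in\Log L$. The one-parameter subgroup $s\mapsto f(\exp(s\xi))$ lies in the compact group $f(K)$. So there are $s_j\to\infty$ and $\gamma_j\in\Gamma$ with $s_jq(\xi)-\gamma_j\to0$. Substitute $\log t_i=u_i-s_jc_i$ in \eqref{eq:chart}. Then $f$ is represented modulo $\Gamma$ by
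\[ F_j(u,t'')=q\psi(e^{u_1-s_jc_1},\ldots,e^{u_k-s_jc_k},t'')+\sum_i u_iq(n_i)-s_jq(\xi)+\gamma_j. \]
Since every $c_i$ is positive, $F_j\to F_\infty$ uniformly near $(u^0,0)$. For large $j$ the map $F_j$ therefore takes the value $F_\infty(u^0,0)\in\Gamma$. Thus $U$ meets $H$, and Lemma~\ref{lem:closure} applies.
\end{proof}

\subsection{Decay}
Choose a Hermitian metric on $T_{\overline U}(-\log D)$. It induces a complete metric on $U$, which we call the \textbf{logarithmic metric}. Cover $\overline U$ by finitely many charts \eqref{eq:chart}, and divide each into \textbf{cells}
\[ \{-j_i-1\leq\log|t_i|\leq-j_i \text{ for } 1\leq i\leq k\},\qquad j\in\Z_{\geq0}^k. \]
We parametrise a cell by $t''$ and $u_i=\log t_i+j_i$, with $0\leq\im u_i\leq2\pi$. These coordinates range over a fixed bounded set. In them the logarithmic metric is comparable to the Euclidean one, uniformly in $j$.

\begin{lemma}\label{lem:decay}
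Suppose that $\overline U$ has no recurrent stratum, and let $I\subseteq G/H$ be compact. On the part of the $j$th cell lying in $f^{-1}(I)$, we have $\|\Omega\|\leq Ce^{-c|j|}$ in the logarithmic metric.
\end{lemma}

\begin{proof}
Consider the continuous homogeneous function
\[ x\mapsto\sum_i a_ix_i+\operatorname{dist}\Big(\sum_i x_in_i,\Log L\Big) \]
on $\R_{\geq0}^k$. If it vanished at some $x\neq0$, the components with $x_i>0$ would cut out a recurrent stratum. It is therefore at least $c|x|$. Take $x_i=-\log|t_i|$. By \eqref{eq:chart} we have $\Log=-\sum x_in_i+O(1)$, so the distance term is bounded on $f^{-1}(I)$. Hence $\sum a_ix_i\geq c|x|-C$ there.
\end{proof}

\section{Complexification}\label{sec:flows}

\noindent\textbf{Standing assumptions:} $G$ and $L$ arbitrary, except where stated.

\smallskip\noindent We prove two results which allow $\exp(L)$ to be replaced by a larger complex subgroup.

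\begin{theorem}\label{thm:closure}
Suppose that $r\leq2$ and that $U$ is transverse to $L$. If $U$ meets $\widehat H$ then it meets $\exp(L)$.
\end{theorem}

\begin{theorem}\label{thm:spanning}
Suppose that $L^+=\fg$. Then every subvariety transverse to $L$ meets $\exp(L)$.
\end{theorem}

Both follow from the next proposition, whose proof occupies Sections~\ref{sec:flow}--\ref{sec:caseb}.

\begin{proposition}\label{prop:flow}
Suppose that $L=L^-$, and let $U$ be a transversal which meets $\exp(L^+)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\dim_\R\Log L\leq2$;
\item[(b)] $L^+=\fg$ and $\overline U$ has no recurrent stratum.
\end{enumerate}
Then $U$ meets $\exp(L)$.
\end{proposition}

\subsection{The flow}\label{sec:flow}
By Lemma~\ref{lem:closure} we may suppose for a contradiction that $U\cap H=\emptyset$. As $L=L^-$, there is a complex linear surjection
\[ \zeta=(\zeta_1,\ldots,\zeta_e)\colon L^+\to\C^e \]
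with kernel $L$ and $\fh=\zeta^{-1}(\R^e)$. The set $X=L^+\cap\exp^{-1}(U)$ is a nonempty complex manifold, and $\zeta\colon X\to\C^e$ is a local biholomorphism. Pick $x_0\in X$. Since $x_0\notin\fh$, after a real change of coordinates we have $\im\zeta(x_0)=(-1,0,\ldots,0)$.

Choose $v\in L^+$ with $\zeta(v)=(i,0,\ldots,0)$. Let $\theta$ be the real vector field on $U$ lifting the constant field $q(v)$. Its lift to $\exp^{-1}(U)$ is tangent to $X$. Let $F$ be a small relatively compact neighbourhood of $x_0$ in the fibre of $\im\zeta|_X$, on which $\exp$ is injective. Use $\re\zeta$ to identify $F$ with a ball in $\R^e$.

For $x\in F$ let $\gamma_x\colon[0,\tau(x))\to X$ be the maximal forward integral curve of $\theta$. Then
\begin{equation}\label{eq:zeta}
\zeta(\gamma_x(s))=(x_1+i(s-1),x_2,\ldots,x_e).
\end{equation}
If $\tau(x)>1$ then $\gamma_x(1)\in\fh$, contrary to assumption. So $\tau\leq1$ on $F$. We will contradict this for almost every $x$.

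Consider the immersion
\[ \Phi\colon M=\{(x,s) : x\in F,\ 0<s<\tau(x)\}\to U,\qquad \Phi(x,s)=\exp\gamma_x(s). \]
Its image lies in $\Sigma=U\cap f^{-1}(I)$, where $I\subseteq Q/\Gamma$ is the image of the segment $[-1,0]q(v)$.

The fibres of $\Phi$ have bounded size. Indeed $\Phi(x,s)=\Phi(x',s')$ implies $(s-s')q(v)\in\Gamma$. As $q(v)\notin\Gamma^\circ$, this leaves finitely many values for $s-s'$, and $s'$ determines $x'$ by flowing backwards. So for any Riemannian metric on $U$ and any measurable $h\geq0$, the area formula gives
\begin{equation}\label{eq:area}
\int_M(h\circ\Phi)\Jac\Phi\,dx\,ds\leq C\int_\Sigma h\,d\vol_{e+1}.
\end{equation}

To bound the right-hand side we use a standard fact. In an $\R_{\mathrm{an}}$-definable family of subsets of a bounded region of Euclidean space, each of dimension at most $d$, the $d$-dimensional volumes are uniformly bounded. This follows from uniform finiteness and the Cauchy--Crofton formula, see \cite{DM96} and \cite[Chapter~5]{YC04}.

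\begin{lemma}\label{lem:volume}
Fix an invariant Hermitian metric on $G$, and let $\mathbb B\subseteq\fg$ be a closed ball on which $\exp$ is injective.
\begin{enumerate}
\item In the invariant metric, $\vol_{e+1}(\Sigma\cap g\exp\mathbb B)\leq C$ for all $g\in G$.
\item In the logarithmic metric, the part of $\Sigma$ in any cell has $(e+1)$-volume at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) consider the sets $\{z\in\mathbb B : g\exp z\in U\}$ with the map $y=q$. In (2) consider the coordinate domain of a cell with the map
\[ y(u,t'')=q\psi(\varepsilon_1e^{u_1},\ldots,\varepsilon_ke^{u_k},t'')+\sum_iu_iq(n_i),\qquad\varepsilon_i=e^{-j_i}. \]
These belong to definable families, with parameters $g\in G$ and $\varepsilon\in(0,1]^k$ respectively. In both cases $y$ is a local biholomorphism to $Q$ with uniformly bounded image, and it represents $f$ up to a translation.

Since $\Gamma/\Gamma^\circ$ is discrete, the relevant part of $\Sigma$ is a union of a bounded number of sets
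\[ y^{-1}\big(b+\Gamma^\circ+[-1,0]q(v)\big),\qquad b\in Q. \]
These form a definable family. They have dimension at most $e+1$ because $\dim_\R\Gamma^\circ=e$.
\end{proof}

\subsection{Quadratic growth}
\begin{proof}[Proof of Proposition~\ref{prop:flow}(a)]
We use the invariant metric. By \eqref{eq:zeta} the vectors $\partial_s\Phi=\theta$ and $\partial_{x_1}\Phi=-i\theta$ are orthogonal and have the same length. The constant form $d\zeta_2\wedge\cdots\wedge d\zeta_e$ is annihilated by contraction with either of them, and takes the value $1$ on $\partial_{x_2}\Phi,\ldots,\partial_{x_e}\Phi$. Hence $|\theta|^2\leq C\Jac\Phi$.

The set $\Log\Sigma$ lies within bounded distance of $\Log L$. So for $R\geq1$ the set $\Sigma\cap\{|\Log|\leq R\}$ is covered by $CR^2$ translates of $\exp\mathbb B$. By \eqref{eq:area} and Lemma~\ref{lem:volume},
\begin{equation}\label{eq:energy}
\int_{\{|\Log\Phi|\leq R\}}|\theta|^2\,dx\,ds\leq CR^2.
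\end{equation}

We first show that $\Log$ is bounded on almost every trajectory. Let $\delta$ be the measure of the set of $x$ for which it is unbounded, and put $M_j=\{2^j\leq|\Log\Phi|<2^{j+1}\}\subseteq M$. For all large $j$, each such trajectory has length at least $c2^j$ within $M_j$. Cauchy--Schwarz and \eqref{eq:energy} give
\[ c\,2^j\delta\leq\int_{M_j}|\theta|\,dx\,ds\leq C\,2^j\,|M_j|^{1/2}, \]
where $|M_j|$ is Lebesgue measure. As $\sum_j|M_j|\leq|F|<\infty$, we obtain $\delta=0$.

By \eqref{eq:energy} almost every trajectory now has finite energy, hence finite length. It converges in $L^+$ as $s\to\tau(x)$, and by maximality its limit lies in $Y=\overline X\setminus X$. Since $U$ is Zariski locally closed, $X$ is a difference of two closed analytic subsets of $L^+$. So $\overline X$ is analytic of pure dimension $e$, and $Y$ is analytic of smaller dimension. By \eqref{eq:zeta} it remains to prove that the $\sigma$-compact set
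\[ \{x\in\R^e : (x_1+i\R,x_2,\ldots,x_e)\text{ meets }\zeta(Y)\} \]
has measure zero.

Write $Y$ as a countable union of connected complex manifolds, on each of which $\zeta'=(\zeta_2,\ldots,\zeta_e)$ has constant rank. If the rank is $e-1$, the fibres of $\zeta'$ are countable. The piece then contributes countably many $x_1$ for each $(x_2,\ldots,x_e)$. If the rank is smaller, the image of $\zeta'$ is a countable union of complex submanifolds of positive codimension in $\C^{e-1}$. These meet $\R^{e-1}$ in a null set. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Exponential decay}\label{sec:caseb}
\begin{proof}[Proof of Proposition~\ref{prop:flow}(b)]
We use the logarithmic metric. Here $e=m$, and we may take $\Omega=d\zeta_1\wedge\cdots\wedge d\zeta_m$. By \eqref{eq:zeta},
\[ \Phi^*\re\Omega=dx_1\wedge\cdots\wedge dx_m. \]
This form is annihilated by contraction with $\partial_s$. Projecting the vectors $\partial_{x_i}\Phi$ orthogonally to $\theta$, we find $|\theta|\leq C\|\Omega\|\Jac\Phi$. Now \eqref{eq:area} and Lemmas~\ref{lem:decay} and~\ref{lem:volume} give
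\[ \int_F\operatorname{length}(\exp\gamma_x)\,dx\leq C\int_\Sigma\|\Omega\|\,d\vol_{m+1}\leq C\sum_{\text{cells}}e^{-c|j|}<\infty. \]
The metric is complete, so almost every trajectory stays in a compact subset of $U$. Such a trajectory extends beyond $\tau(x)$, which is a contradiction.
\end{proof}

\subsection{Enlarging the subgroup}
\begin{proof}[Proof of Theorem~\ref{thm:closure}]
We argue by descending induction on $\dim L$. The subspaces $L$, $L^-$ and $L^+$ give the same group $\widehat H$, and $U$ is transverse to all three.

If $L^+=L$ then $\exp(L)=H=\widehat H$ and there is nothing to prove. If $L^-\neq L$ then $U$ meets $\exp(L^-)\subseteq H$ by induction, and Lemma~\ref{lem:closure} applies. In the remaining case $L=L^-\neq L^+$. By induction $U$ contains a point of $\exp(L^+)$. Choose a transversal in $U$ through this point by Lemma~\ref{lem:cut}, and apply Proposition~\ref{prop:flow}(a).
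\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
We argue by induction on $r$. By Lemmas~\ref{lem:closure} and~\ref{lem:cut} we may assume that $L=L^-$ and that the subvariety is a transversal $U$. If $\overline U$ has no recurrent stratum, apply Proposition~\ref{prop:flow}(b). Otherwise take $T'$, $L'$, $U'$ from Proposition~\ref{prop:lift}. The closure of $\exp(L')$ contains the image of $H$, so $(L')^+$ is the whole Lie algebra of $G/T'$. By induction $U'$ meets $\exp(L')$, and hence $U$ meets $\exp(L)$.
\end{proof}

\section{Toric rank one}\label{sec:rankone}

\noindent\textbf{Standing assumptions:} $r\leq1$ (outside Example~\ref{ex:nonfree}), $L$ free.

\begin{maintheorem}\label{thm:rankone}
Let $G$ have toric rank at most one. Suppose that $L$ and $W$ are free and that $L\times W$ is rotund. Then $\exp(L)\cap W$ is Zariski dense in $W$.
\end{maintheorem}

Theorem~\ref{thm:closure} reduces the proof to the case where $\exp(L)$ is closed. We treat this case by finding a pole of $\Omega$, which lets us pass to $A$.

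\begin{example}\label{ex:nonfree}
The freeness of $W$ is needed. With $E$ as in Example~\ref{ex:closures}, take $G=\Gm\times E$ and $L=\C\cdot(1,1)$. Then $\exp(L)=\{(x,[\log x])\}$ is closed and Zariski dense. The curve $W=\{1\}\times E$ is transverse to $L$, and meets $\exp(L)$ only at the identity.

One more factor makes the intersection empty. Take $G=\Gm\times E\times\Gm$ and $L=\{(z,z,z')\}$, and let $\wp$ be the Weierstrass function of $E$. The closed curve
\[ W=\{(1,e,\wp(e)) : \wp(e)\neq0,\infty\} \]
is transverse to the free subspace $L$. A point of $\exp(L)\cap W$ would have $e=0$, which is the pole of $\wp$.
\end{example}

\subsection{Existence of a pole}

\begin{proposition}\label{prop:pole}
Suppose that $H=\exp(L)$ is closed and different from $G$. Then $r=1$, and $\overline U$ has a recurrent stratum for every free transversal $U$.
\end{proposition}

\begin{proof}
Since $L$ is free, $H$ is not algebraic. So $H$ is not compact and does not contain $T$. It follows that $r=1$ and $\Log L=N_\R$. Thus every polar component gives a recurrent stratum. Suppose that there is none, so that $\Omega$ is holomorphic on $\overline U$.

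Identify $N_\R$ with $\R$, and let $\lambda$ be the invariant holomorphic $1$-form with $\re\lambda=d\Log$. Put $P=L^\perp$ and $P_0=P\cap\ft^\perp$. As $\ft\not\subseteq L$ we can write
\[ P=P_0\oplus\C(\lambda+\beta),\qquad\beta\in\ft^\perp. \]
Let $\Omega_0$ be the wedge product of a basis of $P_0$, and take $\Omega=\Omega_0\wedge(\lambda+\beta)$. The forms $\Omega_0$ and $\beta$ come from $A$, so they are holomorphic on $\overline U$. Hence $\Psi=\Omega_0\wedge\lambda$ is a holomorphic top form on $\overline U$. From $\overline\lambda=2\,d\Log-\lambda$ and $\Psi\wedge\lambda=0$ we get
\[ \int_{\overline U}\Psi\wedge\overline\Psi=2\int_{\overline U}\Psi\wedge\overline\Omega_0\wedge d\Log. \]
The form $\Psi\wedge\overline\Omega_0$ is smooth and closed. By \eqref{eq:chart}, $\Log$ is locally $\sum n_i\log|t_i|$ plus a smooth function, so the integrable form $d\Log$ is exact as a current. The right-hand side therefore vanishes, and $\Psi=0$ on $U$.

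Thus $U$ is nowhere transverse to the annihilator of $P'=P_0\oplus\C\lambda$. By Lemma~\ref{lem:rotund} there is a connected algebraic subgroup $B$ with $\dim\pi_B(U)<\dim(P'\cap\fb^\perp)$. On the other hand $L\times U$ is rotund, so
\[ \dim\pi_B(U)\geq\dim(P\cap\fb^\perp)\geq\dim(P_0\cap\fb^\perp)\geq\dim(P'\cap\fb^\perp)-1\geq\dim\pi_B(U). \]
Equality holds throughout. In particular $P'\cap\fb^\perp$ contains a form which is nonzero on $\ft$. Hence $B$ does not contain $T$, so $B$ is a proper subgroup and is compact. As $U$ is free we have $\dim\pi_B(U)\geq1$, and therefore
\[ P\cap\fb^\perp=P_0\cap\fb^\perp\neq0. \]
The product $BH$ is a closed complex subgroup, because $B$ is compact. Its Lie algebra has annihilator $P\cap\fb^\perp$. So $BH$ is proper and contains $T$, and is thus a proper algebraic subgroup. This contradicts the freeness of $L$.
\end{proof}

\subsection{Density of solutions}

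\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
By Lemma~\ref{lem:rotund} it suffices to show that $\exp(L)$ meets every dense Zariski open subset $U_0\subseteq W$ which is transverse to $L$. By Theorem~\ref{thm:closure} it suffices to show that $U_0$ meets $\widehat H$. So we may replace $L$ by the Lie algebra of $\widehat H$, and assume that $\exp(L)$ is closed and different from $G$.

By Lemma~\ref{lem:cut}, $U_0$ contains a free transversal $U$. By Proposition~\ref{prop:pole}, $\overline U$ has a recurrent stratum. Proposition~\ref{prop:lift} then gives a transversal $U'\subseteq G/T=A$ for the image $L'$ of $L$. The subspace $L'$ is free, and all closed complex subgroups of $A$ are algebraic. So Theorem~\ref{thm:closure}, applied on $A$, shows that $U'$ meets $\exp(L')$. Hence $U$ meets $\exp(L)$.
\end{proof}

\section{Arbitrary toric rank}\label{sec:general}

\noindent\textbf{Standing assumptions:} $G$ arbitrary, $W$ not necessarily free.

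\begin{definition}\label{def:admissible}
For a subtorus $T'\subseteq T$ put $G'=G/T'$, and let $L'\subseteq\fg'$ be the image of $L$. We call $L$ \textbf{admissible} if for every $T'$, including the trivial one, at least one of the following holds:
\begin{enumerate}
\item $\dim_\R\Log L'>\dim_\C L'$;
\item $(L')^+=\fg'$;
\item $G'$ has toric rank at most two, and $\exp(L')$ lies in no proper closed complex subgroup.
\end{enumerate}
\end{definition}

\begin{maintheorem}\label{thm:general}
Suppose that $L$ is admissible and that $L\times W$ is rotund. Then $\exp(L)\cap W$ is Zariski dense in $W$.
\end{maintheorem}

\begin{corollary}\label{cor:admissible}
Theorem~\ref{thm:general} applies to:
\begin{enumerate}
\item[(i)] every free subspace, if $G$ is a torus or an abelian variety;
\item[(ii)] almost every subspace of each dimension $d\geq1$, for arbitrary $G$.
\end{enumerate}
\end{corollary}

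Part (i) recovers the theorems of \cite{Gal23,Gal24}. The exceptional null set in (ii) does not depend on $W$.

\begin{remark}\label{rmk:remaining}
Let $A$ have dimension $g$, and let $\exp(L)\subseteq\Gm^g\times A$ be the graph of a holomorphic covering homomorphism $\Gm^g\to A$. Then $L$ is free but not admissible. For this $L$, statement \eqref{EC} asks that the graph meet every free and rotund subvariety. This is the analogue for $\Gm^g\to A$ of the full nonlinear conjecture. Theorem~\ref{thm:rankone} covers $g=1$, and we have no proof for $g\geq2$.
\end{remark}

\subsection{Existence of recurrent strata}

\begin{proposition}\label{prop:recurrent}
If $\dim_\R\Log L>\dim_\C L$, then $\overline U$ has a recurrent stratum for every transversal $U$.
\end{proposition}

\begin{proof}
Suppose that there is no recurrent stratum. Put $g=\dim A$ and $a=r-\dim_\R\Log L$. Since $m=r+g-\dim_\C L$, it suffices to prove that $a\geq m-g$.

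Let $\eta=|\Omega\wedge\overline\Omega|$, a volume form on $U$. By Lemma~\ref{lem:decay} the measure $f_*\eta$ on $G/H$ is locally finite. We claim that it is a Haar measure. Let $\theta$ be the lift to $U$ of a constant real vector field on $Q$. It preserves $\eta$. Invariant $1$-forms are bounded in the logarithmic metric, so $\|\iota_\theta\eta\|\leq C\|\Omega\|$. Take $\chi\in C_c^\infty(G/H)$. By Lemma~\ref{lem:decay}, both $(\chi\circ f)\,\iota_\theta\eta$ and its differential $\theta(\chi\circ f)\,\eta$ are integrable. On a complete manifold this forces the differential to have integral zero \cite{Gaf54}. So all invariant derivatives of $f_*\eta$ vanish, which proves the claim.

The map $G/H\to N_\R/\Log L\cong\R^a$ has compact kernel. Therefore, for $R\geq1$,
\[ \eta(\{|\Log|\leq R\})\leq CR^a. \]
Suppose that $k$ polar components meet. In a chart at a general point of their intersection all $a_i$ vanish, so the left-hand side is at least $cR^k$ for large $R$. Hence $k\leq a$.

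It follows that $\Omega$ is a section of $W_a\Omega^m_{\overline U}(\log D)$. Its cohomology class then lies in $W_{m+a}H^m(U,\C)$. This class is nonzero, because global logarithmic forms inject into cohomology \cite[Section~3.2]{Del71}.

We finish with Deligne's splitting $\bigoplus I^{p,q}$ of a mixed Hodge structure \cite[Section~3.1]{PS08}. It is compatible with morphisms and tensor products, and satisfies $W_w=\bigoplus_{p+q\leq w}I^{p,q}$. The invariant holomorphic $1$-forms span $I^{1,0}\oplus I^{1,1}\subseteq H^1(G,\C)$, and $\dim I^{1,0}=g$. So the class of $\Omega$, on $G$ and hence on $U$, lies in $\bigoplus_{j\geq m-g}I^{m,j}$. Comparing weights gives $a\geq m-g$.
\end{proof}

\subsection{Admissible subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:rotund} and~\ref{lem:cut}, every dense Zariski open subset of $W$ contains a transversal. We show by induction on $r$ that every transversal $U$ meets $\exp(L)$.

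Apply Definition~\ref{def:admissible} with $T'$ trivial. In case (2) use Theorem~\ref{thm:spanning}, and in case (3) use Theorem~\ref{thm:closure}. In case (1), Proposition~\ref{prop:recurrent} gives a recurrent stratum. Admissibility passes to quotients by subtori, so Proposition~\ref{prop:lift} and the induction hypothesis finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:admissible}]
(i) On an abelian variety a free subspace satisfies condition (3). Let $G$ be a torus. Each $L'$ is free, and $L'\subseteq(\Log L')\otimes\C$. If (1) fails, this inclusion is an equality. Then $i\Log L'$ is contained in $L'$ and lies in no rational hyperplane of the Lie algebra of the maximal compact subgroup. By Kronecker's theorem the closure of $\exp(L')$ contains this subgroup, so (2) holds.

(ii) There are countably many subtori, so we may fix $T'$. If $d\geq\dim G'$ then $L'=\fg'$ for almost every $L$, and (2) holds. Otherwise $L\mapsto L'$ is a dominant rational map between Grassmannians of $d$-planes, and it suffices to treat almost every $L'$. Let $r'$ be the toric rank of $G'$. For almost every $L'$ we have $\dim_\R\Log L'=\min(2d,r')$. So (1) holds when $r'>d$.

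Suppose that $r'\leq d$. If $\exp(L')$ is not dense, it is killed by a nontrivial continuous character $G'\to\R/\Z$. Such a character is induced by $\re\mu$ for a nonzero complex linear form $\mu$ on $\fg'$, and then $\mu(L')=0$. The forms $\mu$ for which $\re\mu$ is integral on the periods make up countably many real affine spaces of dimension $r'$. For fixed $\mu\neq0$, the condition $\mu(L')=0$ has real codimension $2d>r'$ in the Grassmannian. So $\exp(L')$ is dense for almost every $L'$, and (2) holds.
\end{proof}

\end{document}
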